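\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{co}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\gs}{\mathfrak S}
\newcommand{\gO}{\mathfrak O}
\newcommand{\M}{\mathfrak M}
\newcommand{\N}{\mathfrak N}
\newcommand{\bE}{\mathbf E}
\newcommand{\upi}{{\underline{\pi}}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\OEhat}{\cO_{\widehat{\mathcal E}^{\ur}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{M}
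\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Full faithfulness for $F$-crystalline representations]{A short proof of full faithfulness for $F$-crystalline representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cais and Liu on the full faithfulness of restriction of $F$-crystalline representations to a Frobenius iterate extension, and we remove one of its two hypotheses. Along the way we reprove their existence theorem for Kisin modules, by a direct descent which uses neither Kedlaya's slope filtration theorem nor Kisin's results for the standard lift of Frobenius.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a complete discretely valued field of characteristic $0$ with perfect residue field $k$ of characteristic $p$, and put $K_0:=W(k)[1/p]$ and $G:=\Gal(\overline K/K)$. Kisin \cite{Ki} showed that no morphisms between crystalline representations of $G$ are gained when one adjoins to $K$ a compatible system of $p$-power roots of a uniformizer. Cais and Liu \cite{CL} extended this to towers obtained by iterating other lifts of Frobenius. The purpose of this paper is to prove their theorem directly from the basic properties of Fontaine's rings.

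We begin with the setting. Let $F\subseteq K$ be finite and totally ramified over $\Q_p$, with uniformizer $\varpi$ and valuation $v_F(\varpi)=1$, and put $F_0:=FK_0$. Let $\pi=\pi_0$ be a uniformizer of $K$ and $E=E(u)$ its minimal polynomial over $F_0$. Fix
$$f(u)=a_1u+a_2u^2+\cdots\in\cO_F[\![u]\!],\qquad f(u)\equiv u^p \bmod\varpi,$$
and elements $\pi_n$ of the maximal ideal of $\cO_{\overline K}$ with $f(\pi_n)=\pi_{n-1}$. Put $K_\upi:=\bigcup_nK(\pi_n)$ and $G_\upi:=\Gal(\overline K/K_\upi)$. The ring $\gs:=\cO_{F_0}[\![u]\!]$ has a continuous $\cO_F$-linear endomorphism $\varphi$ extending the Frobenius of $W(k)$, with $\varphi(u)=f(u)$. A \emph{Kisin module of $E$-height $r$} is a finite free $\gs$-module $\M$ with a semilinear endomorphism $\varphi$ such that the $\gs$-span of $\varphi(\M)$ contains $E^r\M$. It defines a representation $T_\gs(\M)$ of $G_\upi$, which we recall in \S\ref{sec-etale}.

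An $F$-linear representation of $G$ is \emph{$F$-crystalline} \cite{KR} if it is crystalline and its Hodge--Tate weights vanish at every embedding $F\to\overline K$ other than the inclusion. The following are Theorem 1.0.1 of \cite{CL} and a strengthening of Theorem 1.0.2 of \cite{CL}. The second is our main goal.

\begin{theorem}\label{thm-1}
If $V$ is $F$-crystalline with Hodge--Tate weights in $\{0,\dots,r\}$, then every $G_\upi$-stable $\cO_F$-lattice $T\subset V$ is isomorphic to $T_\gs(\M)$ for some Kisin module $\M$ of $E$-height $r$.
\end{theorem}

\begin{theorem}\label{thm-2}
Suppose that $v_F(a_1)>r$, the case $a_1=0$ being allowed. If $V$ and $V'$ are $F$-crystalline with Hodge--Tate weights in $\{0,\dots,r\}$, then
$$\Hom_{F[G]}(V,V')=\Hom_{F[G_\upi]}(V,V').$$
\end{theorem}

Cais and Liu assume in addition that no $\varphi^n(f(u)/u)$ is a power of $E$; this is condition (P) in the later work of Ozeki \cite{Oz}. They expected it to be unnecessary and proved this for $r=1$, as part of a classification of $F$-Barsotti--Tate groups which we do not discuss here.

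The proof in \cite{CL} builds a $\varphi$-module on the open unit disc, compares it over larger period rings with the one that Kisin builds for $f=u^p$, and then appeals to Kisin's theorem and to Kedlaya's slope theory. Full faithfulness further requires the full faithfulness of $T_\gs$, which is the source of (P), and the construction of a Frobenius-equivariant section. None of these steps is needed below. For $F=\Q_p$ and $f=u^p$, a short proof of Theorem \ref{thm-2} was found by Beilinson and Tavares Ribeiro \cite{BT}; it depends on the fact that $G$ acts on the Kummer tower by affine transformations. In the same case, Genestier and Lafforgue \cite{GL} construct Kisin modules without Kedlaya's theorem, using Hodge--Pink structures. The prismatic classification of Bhatt and Scholze \cite{BS}, extended to $F$-crystalline lattices by Pham \cite{Ph}, is another source of Kisin modules, but it too relies on slope theory.

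Let us describe the argument. The ring $A:=W(R)\otimes_{\Z_p}\cO_F$ is topologically free over $\gs$. In \S\ref{sec-rings} we check that the coordinate maps $c_i\colon A\to\gs$ are bounded for all Gauss norms by one constant, and do not create poles. Section \ref{sec-etale} contains two elementary lemmas in the style of Fontaine \cite{Fo90}. In \S\ref{sec-main} we define the Kisin module by the formula
$$\M=\bigl(\gO[1/\lambda]\otimes_{F_0}D\bigr)\cap\Hom_{\cO_F}(T,A),$$
where $D$ is the filtered $\varphi$-module of $V$, $\gO$ is the ring of functions on the open unit disc, and $\lambda=\prod_{n\ge0}\varphi^n(E/E(0))$. The difficulty is to show that $\M$ has full rank. We do this by applying $c_i\otimes1$ to elements of $\Hom_{\cO_F}(T,A)$. This operator can be computed in any basis, and computing it in the Frobenius translates of one well-chosen basis shows that it preserves boundedness (Proposition \ref{prop-key}). It follows that a $G_\upi$-equivariant map $V\to V'$ is given on the filtered $\varphi$-modules by a matrix of meromorphic functions on the disc. Its expansion at $u=0$ shows that this matrix is constant when $v_F(a_1)>r$.

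The element $\lambda$ and the idea of working inside $\gO[1/\lambda]\otimes D$ are taken from Kisin \cite{Ki}, who adapted a construction of Berger. Descent from a perfect period ring by linear projections also has precedents: the normalized traces of Tate, as used by Cherbonnier and Colmez \cite{CC}, and the retraction of the extended Robba ring used by Kedlaya \cite[\S3]{Ke}. From $p$-adic Hodge theory we use only the description of $\widetilde B^+_{\mathrm{rig}}$ recalled in \S\ref{subsec-AB}, the properties of $D_\cris$ listed in \S\ref{subsec-periods}, and the theorem of Ax--Sen--Tate.

\subsection*{Notation}
We write $\C_K$ for the completion of $\overline K$ and $|\cdot|$ for its absolute value. The cyclotomic character has Hodge--Tate weight $1$. The fraction field of a domain $S$ is $\Fr S$. The norm of a matrix is the largest norm of an entry, and its valuation is the smallest valuation of an entry. Maps defined on a ring act on matrices entry by entry.

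\section{Period rings}\label{sec-rings}

In this section we construct the coordinate maps, and we give a criterion for a period to be bounded.

\subsection{The rings $A$ and $B$}\label{subsec-AB}
Let $R:=\varprojlim_{x\mapsto x^p}\cO_{\C_K}/\varpi$. Each $a\in R$ lifts uniquely to a $p$-power compatible sequence $(a^{(n)})_{n\ge0}$ in $\cO_{\C_K}$, and we put $|a|:=|a^{(0)}|$. By Weierstrass preparation and Eisenstein's criterion, $K(\pi_n)/K$ is totally ramified of degree $p^n$ with uniformizer $\pi_n$. Hence $\upi:=(\pi_n\bmod\varpi)_n\in R$ satisfies $|\upi|=|\pi|$. The domain $A:=W(R)\otimes_{\Z_p}\cO_F$ is $(\varpi,[\upi])$-adically complete, and $A/\varpi=R$. Let $\theta\colon A\twoheadrightarrow\cO_{\C_K}$ be the usual map, with $\theta([a])=a^{(0)}$.

We recall the embedding $\gs\subset A$ used in \cite[\S2.1]{CL}. For $j\geq1$, the series $f$ turns a congruence modulo $\varpi^j$ into one modulo $\varpi^{j+1}$. So the limit
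$$u:=\lim_{n\to\infty}f^{\circ n}\bigl([\upi^{1/p^n}]\bigr)\in A$$
exists. It lifts $\upi$, is fixed by $G_\upi$, and satisfies $\varphi(u)=f(u)$ and $\theta(u)=\lim f^{\circ n}(\upi^{(n)})=\pi$. This identifies $\gs$ with a $\varphi$-stable subring of $A$. The element $E$ is killed by $\theta$, and its reduction $\upi^{\deg E}$ generates the kernel of $\theta\bmod\varpi$. Therefore $\ker\theta=EA$, and $E$ is a uniformizer of $B^+_\dR$.

For $n\ge0$, the $n$-th Gauss norm on $A[1/p]$ is
$$\Bigl|\sum_{j\gg-\infty}[b_j]\varpi^j\Bigr|_n:=\max_j|b_j|^{1/p^n}|\varpi|^j .$$
Each of these norms induces the $(\varpi,u)$-adic topology on $A$. Put
$$B:=\widetilde B^+_{\mathrm{rig}}\otimes_{\Q_p}F,\qquad\text{where}\quad\widetilde B^+_{\mathrm{rig}}=\bigcap_{n\ge0}\varphi^n(B^+_\cris).$$
This is a subring of $B^+_\dR$ on which $\varphi$ is bijective. We use its standard description (\cite[\S2]{Be}, \cite[\S\S1.4, 1.10]{FF}): \emph{the $|\cdot|_n$ extend to multiplicative $G$-invariant norms on $B$, the ring $B$ is the completion of $A[1/p]$ for this family of norms, and $|\theta(x)|\le|x|_0$ for $x\in B$.} Note that $|x|_n\le|x|_{n+1}$ for $x\in B$.

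We extend the norms to $\Fr B$. For $x\in\Fr B$ and $n\ge0$, let $\ord_n(x)$ be the valuation of $\varphi^{-n}(x)$ in $B_\dR$. Then
\begin{equation}\label{eq-shift}
|\varphi(x)|_{n+1}=|x|_n\qquad\text{and}\qquad\ord_{n+1}\varphi(x)=\ord_n(x).
\end{equation}

\subsection{Coordinates over $\gs$}
Choose a family $(e_i)_{i\in I}$ in $A$ lifting a $k$-basis of $A/(\varpi,u)=R/\upi$. The elements $\upi^{j/p}$ with $0\le j<p$ are linearly independent in $R/\upi$, so we may suppose that $\{0,\dots,p-1\}\subset I$ and
\begin{equation}\label{eq-ej}
e_j=\varphi^{-1}(u)^j\qquad(0\le j<p).
\end{equation}
Since $\varpi,u$ is a regular sequence in $A$ and $A$ is $(\varpi,u)$-adically complete, each $x\in A$ has a unique expansion $x=\sum_ic_i(x)e_i$ with $c_i(x)\in\gs$ tending $(\varpi,u)$-adically to $0$. The maps $c_i$ are $\gs$-linear, and $c_0(1)=1$.

Let $\gO\subset F_0[\![u]\!]$ be the ring of series converging on the open unit disc. It is the completion of $\gs[1/p]$ for the norms $\|\sum g_ju^j\|_n:=\max_j|g_j|\rho_n^j$, where $\rho_n:=|\pi|^{1/p^n}$.

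\begin{lemma}\label{lem-coord}
The closure of $\gs[1/p]$ in $B$ is $\gO$. The $c_i$ extend to $\gO$-linear maps $B\to\gO$ such that, for all $x\in B$ and $n\ge0$,
$$|x|_n\le\sup_i|c_i(x)|_n\le|\pi|^{-1}|x|_n .$$
\end{lemma}

\begin{proof}
Let $0\ne b\in R$, and let $m$ be the largest integer with $\upi^m\mid b$. Then $[b]\in(\varpi,u)^mA$, so $c_i([b])\in(\varpi,u)^m\gs$. As $|\varpi|\le\rho_n$, we get $\|c_i([b])\|_n\le\rho_n^m\le|\pi|^{-1}|b|^{1/p^n}$. Summing over a Teichm\"uller expansion gives
$$\|c_i(x)\|_n\le|\pi|^{-1}|x|_n\qquad(x\in A[1/p]).$$
For $g\in\gs[1/p]$ we have $g=c_0(g)$. Since $|u|_n\le\rho_n$, it follows that $|g|_n\le\|g\|_n\le|\pi|^{-1}|g|_n$. Applying this to the powers of $g$ gives $|g|_n=\|g\|_n$. This proves the first assertion, and the right-hand inequality on $A[1/p]$. The left-hand inequality holds there because $|e_i|_n\le1$. Both pass to $B$ by continuity.
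\end{proof}

\subsection{Poles and boundedness}
Because $\varphi^m(u)\in(\varpi,u)^{m+1}$ tends to $0$, the product $\lambda:=\prod_{m\ge0}\varphi^m(E/E(0))$ converges in $\gO$, and its tails $\varphi^m(\lambda)$ tend to $1$. The points $y_j:=\theta(\varphi^j(u))$, $j\in\Z$, of the open unit disc satisfy $y_0=\pi$ and $y_{j+1}=f(y_j)$. Since $|f(y)|<|y|$ for $0<|y|<1$, we have $|y_j|\ne|\pi|$ for $j\ne0$. As $E$ is Eisenstein, this gives $\theta(\varphi^j(E))\ne0$ for $j\neq0$. Thus, for $m,n\ge0$, the number $\ord_n\varphi^m(E)$ is $1$ if $m=n$ and $0$ otherwise, and $\ord_n(\lambda)=1$.

Statements like the next one are well known (compare \cite[\S2]{Be} and \cite[\S1.10]{FF}); we include the proof.

\begin{lemma}\label{lem-bounded}
\begin{enumerate}
\item If $x\in B$ and $\ord_n(x)>0$, then $x\in\varphi^n(E)B$.
\item If $x\in B[1/\lambda]$ satisfies $\ord_n(x)\ge0$ for all $n\ge0$ and $\sup_n|x|_n<\infty$, then $x\in A[1/p]$.
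\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume $n=0$. Write $x=\lim x_m$ with $x_m\in A[1/p]$. Then $\theta(x_m)\to0$. Since $\theta(\varpi^jA)=\varpi^j\cO_{\C_K}$, we can subtract a null sequence and arrange that $\theta(x_m)=0$. The elements $x_m/E\in A[1/p]$ form a Cauchy sequence because the norms are multiplicative, and their limit is $x/E$.

(2) Write $x=y/\lambda^j$ with $y\in B$, so that $\ord_n(y)\ge j$ for all $n$. By (1), $y$ is divisible in $B$ by $\prod_{n<m}\varphi^n(E)^j$. In other words, $x\varphi^m(\lambda)^j\in B$ for every $m$. These elements tend to $x$ in each norm, so $x\in B$.

After scaling, we may assume that $|x|_n\le1$ for all $n$. Choose $x_n\in A[1/p]$ with $|x-x_n|_n\le|\varpi|^n$. Then $|x_n|_n\le1$. So each term $[b]\varpi^{-l}$ with $l\ge1$ in the expansion of $x_n$ has $|b|\le|\varpi|^{lp^n}$, and hence $|[b]\varpi^{-l}|_0\le|\varpi|^{p^n-1}$. Deleting these terms leaves a sequence in $A$ which tends to $x$ for $|\cdot|_0$. Since $A$ is complete for this norm, $x\in A$.
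\end{proof}

Put $\cK:=\Fr\gO$ and $B_\cK:=\{y/g: y\in B,\ 0\ne g\in\gO\}$.

\begin{co}\label{co-coord}
The $c_i$ extend to $\cK$-linear maps $B_\cK\to\cK$ whose kernels have zero intersection. For all $x\in B_\cK$ and $n\ge0$ we have
$$|c_i(x)|_n\le|\pi|^{-1}|x|_n\qquad\text{and}\qquad\ord_nc_i(x)\ge\ord_n(x).$$
\end{co}

\begin{proof}
Set $c_i(y/g):=c_i(y)/g$. All assertions reduce to the case $x\in B$. The last one then follows from Lemma \ref{lem-bounded}(1) and $\gO$-linearity, and the others from Lemma \ref{lem-coord}.
\end{proof}

\section{\'Etale $\varphi$-modules}\label{sec-etale}

The arguments of this section are Fontaine's \cite[A1.2, B1]{Fo90}. We write out the two statements that we need for general $F$ and $f$.

\subsection{The ring $\gs^\ur$}
Let $\bE:=k(\!(\upi)\!)$, with separable closure $\bE^\sep\subset\Fr R$, and put $\widetilde A:=W(\Fr R)\otimes_{\Z_p}\cO_F$. Inside $\widetilde A$, let $\cO_{\mathcal E}$ be the $p$-adic completion of $\gs[1/u]$, and let $\OEhat$ be the completion of its maximal unramified extension. The latter is a complete discrete valuation ring with uniformizer $\varpi$ and residue field $\bE^\sep$, stable under $\varphi$ and $G_\upi$. By definition,
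$$\gs^\ur:=A\cap\OEhat\qquad\text{and}\qquad T_\gs(\M):=\Hom_{\gs,\varphi}(\M,\gs^\ur).$$

\begin{lemma}\label{lem-solutions}
Let $\Phi\in\Mat_d(\gs)$ with $\varpi\nmid\det\Phi$. Every row vector $x$ over $A$ with $\varphi(x)=x\Phi$ has entries in $\gs^\ur$.
\end{lemma}

\begin{proof}
Consider any row vector $x$ over $\widetilde A$ such that $\varphi(x)-x\Phi$ has entries in $\OEhat$. Its reduction modulo $\varpi$ solves a system of $d$ polynomial equations over $\bE^\sep$ with invertible Jacobian matrix $-\Phi\bmod\varpi$, and so has entries in $\bE^\sep$. Thus $x=x_0+\varpi x_1$ with $x_0$ over $\OEhat$, and $x_1$ satisfies the same hypothesis as $x$. Iterating, we see that $x$ has entries in $\OEhat$.
\end{proof}

\begin{lemma}\label{lem-rank}
Let $T$ be a free $\cO_F$-module of rank $d$ with a linear action of $G_\upi$.
\begin{enumerate}
\item Elements of $\overline M:=\Hom_{G_\upi}(T/\varpi,\bE^\sep)$ which are linearly independent over $\bE$ are linearly independent over $\bE^\sep$ in $\Hom(T/\varpi,\bE^\sep)$.
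\item The $\gs$-module $\N(T):=\Hom_{\cO_F[G_\upi]}(T,\gs^\ur)$ is generated by $d$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
We first check that $(\bE^\sep)^{G_\upi}=\bE$. Let $b\in R\cap\bE^\sep$ be invariant. By Ax--Sen--Tate \cite{Ax}, $\C_K^{G_\upi}$ is the closure of $K_\upi$. So each $b^{(n)}\bmod\varpi$ lies in $k[\pi_m]$ for some $m\ge n$, which implies that $b$ is within $|\varpi|^{p^n}$ of $k[\upi^{1/p^{m-n}}]$. Hence $b$ is a limit of elements purely inseparable over $\bE$. The $\bE$-automorphisms of the algebraic closure of $\bE$ are isometries, so they fix $b$. As $b$ is separable, $b\in\bE$.

For (1), suppose there is a linear relation over $\bE^\sep$, and take a shortest one, with one coefficient equal to $1$. It coincides with its $G_\upi$-conjugates, so its coefficients lie in $\bE$, a contradiction.

In particular $\dim_\bE\overline M\le d$. Now $\N(T)/\varpi$ embeds in the $k[\![u]\!]$-module of $R$-valued elements of $\overline M$. This module is the unit ball of a norm on $\overline M$, so it is free of rank at most $d$. Thus $\N(T)/\varpi$ is generated by $d$ elements. Their lifts generate $\N(T)$, since $\N(T)$ is $\varpi$-adically separated and $\gs$ is $\varpi$-adically complete.
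\end{proof}

\section{From $F$-crystalline representations to Kisin modules}\label{sec-main}

We now prove both theorems. Let $V$ and $T$ be as in Theorem \ref{thm-1}, and put $d:=\dim_FV$. Using a basis of $T$, we identify $\Hom_{\cO_F}(T,S)$ with the module $S^d$ of column vectors, for any $\cO_F$-algebra $S$.

\subsection{Period matrices}\label{subsec-periods}
Let $D:=\Hom_{F[G]}(V,B_\cris\otimes_{\Q_p}F)=(V^\vee\otimes_{\Q_p}B_\cris)^G$, where $V^\vee$ is the $F$-linear dual. We need three standard facts.
\begin{enumerate}
\item[(D1)] $D$ is an $F_0$-vector space of dimension $d$ on which $\varphi$ is bijective, and $D\subset B^d$.
\item[(D2)] There are a $K$-basis $\delta_1,\dots,\delta_d$ of $K\otimes_{F_0}D$ and integers $0\le r_j\le r$ such that the $E^{-r_j}\delta_j$ form a basis of $(B^+_\dR)^d$.
\item[(D3)] The slopes of the isocrystal $D$, measured by $v_F$, lie in $[0,r]$, and their sum is $h:=\sum_j r_j$.
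\end{enumerate}
The inclusion in (D1) holds because the weights are nonnegative and $\varphi(D)=D$: an element $x\in B_\cris$ with $\varphi^n(x)\in B_\dR^+$ for all $n\ge0$ satisfies $\varphi^2(x)\in B_\cris^+$ \cite[5.3.7]{Fo94a}. Fact (D2) is the filtered de Rham comparison isomorphism on the component of the inclusion $F\subseteq K$, written in a basis adapted to the filtration. Fact (D3) follows from the weak admissibility of $D_\cris$ \cite[\S5.4]{Fo94b}, applied to the $\varphi$-stable $F_0$-subspaces of $D$; the other components contribute nothing to the Hodge numbers because $V$ is $F$-crystalline.

Let $P\in\Mat_d(B)$ be a matrix whose columns form a basis of $D$. By (D2), $\ord_0(\det P)=h$ and $\ord_0(E^rP^{-1})\ge0$. For an $F_0$-subalgebra $S\subseteq\Fr B$, we write $SD:=PS^d\simeq S\otimes_{F_0}D$ for the $S$-span of $D$ in $(\Fr B)^d$.

\begin{lemma}\label{lem-Q}
There is a matrix $Q\in P\cdot\GL_d(\cK)$ with $\ord_0(Q)\ge0$ and $\ord_0(Q^{-1})\ge0$.
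\end{lemma}

\begin{proof}
By Hensel's lemma, the subfield $K\subset B_\dR^+$ lies in the $E$-adic closure of $F_0[u]$. So there are $\delta'_j\in F_0[u]D$ with $\delta'_j\equiv\delta_j\bmod E^{r+1}(B_\dR^+)^d$. The vectors $E^{-r_j}\delta'_j$ are still a basis of $(B_\dR^+)^d$, and we take them as the columns of $Q$.
\end{proof}

\begin{lemma}\label{lem-det}
After rescaling a column of $P$ by a power of $\varpi$, the element $\tau:=\lambda^{-h}\det P$ lies in $A\setminus\varpi A$. Moreover,
$$\tau A^d\subset B[1/\lambda]D\qquad\text{and}\qquad\gO[1/\lambda]\tau\cap A=\gs\tau.$$
\end{lemma}

\begin{proof}
By (D3), $\varphi(\det P)=\gamma\det P$ with $\gamma\in F_0$ and $v_F(\gamma)=h$. Hence $\ord_n(\det P)=h$ and $\ord_n(\tau)=0$ for all $n$. Also $\varphi(\tau)=\gamma E(0)^{-h}E^h\tau$, so $|\tau|_n=|E|_{n+1}^h|\tau|_{n+1}$. Since $|E|_n=|\varpi|^{1/p^n}$, the sequence $|\tau|_n$ is bounded. Thus $\tau\in A[1/p]$ by Lemma \ref{lem-bounded}, which gives the first assertion. By Cramer's rule $\tau P^{-1}\in\Mat_d(B[1/\lambda])$, which gives the second.

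Finally, let $g\in\gO[1/\lambda]$ with $g\tau\in A$. Then $\ord_n(g)\ge0$ and $|g|_n\le|\tau|_0^{-1}$ for all $n$, so $g\in A[1/p]$. As $\varpi$ is a prime of $A$ not dividing $\tau$, we have $g\in A$. Therefore $g=c_0(g)\in\gs$.
\end{proof}

\subsection{Descent of bounded periods}
Define
$$\widetilde\M:=B[1/\lambda]D\cap A^d\qquad\text{and}\qquad\M:=\gO[1/\lambda]D\cap A^d .$$
As $\varphi(\lambda)$ divides $\lambda$ in $\gO$, the $\gs$-module $\M$ is stable under $\varphi$. Consider the $\cK$-linear maps
$$C_i:=c_i\otimes1\colon B_\cK D\longrightarrow\cK D,\qquad C_i(z)=P\,c_i(P^{-1}z).$$
The following is the key step.

\begin{prop}\label{prop-key}
We have $C_i(\widetilde\M)\subset\M[1/p]$ for all $i\in I$.
\end{prop}

\begin{proof}
Let $z\in\widetilde\M$. Then $C_i(z)\in\gO[1/\lambda]D\subset B[1/\lambda]^d$. Since $c_i$ is $\cK$-linear, the formula for $C_i$ is unchanged if $P$ is replaced by another element of $P\cdot\GL_d(\cK)$. This set contains $Q$ and is stable under $\varphi$, because $\varphi(D)=D$. So for every $n\ge0$,
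$$C_i(z)=\varphi^n(Q)\;c_i\bigl(\varphi^n(Q^{-1})\,z\bigr).$$
We use the $n$-th of these formulas to estimate $\ord_n$ and $|\cdot|_n$. By \eqref{eq-shift}, we have $\ord_n\varphi^n(Q^{\pm1})\ge0$ and $|\varphi^n(Q^{\pm1})|_n=|Q^{\pm1}|_0$. Since $z\in A^d$, we have $\ord_n(z)\ge0$ and $|z|_n\le1$. Corollary \ref{co-coord} now gives
$$\ord_nC_i(z)\ge0\qquad\text{and}\qquad|C_i(z)|_n\le|\pi|^{-1}\,|Q|_0\,|Q^{-1}|_0 .$$
The bound is independent of $n$, so $C_i(z)\in A[1/p]^d$ by Lemma \ref{lem-bounded}.
\end{proof}

\begin{co}\label{co-free}
The $\gs$-module $\M$ is free of rank $d$, and it spans $\cK D$ over $\cK$.
\end{co}

\begin{proof}
Let $\ell\colon\cK D\to\cK$ be a linear form vanishing on $\M$, and extend it linearly to $(\Fr B)^d$. For $z\in\widetilde\M$, Proposition \ref{prop-key} gives $c_i(\ell(z))=\ell(C_i(z))=0$ for all $i$, so $\ell(z)=0$. Since $\widetilde\M\supset\tau A^d$, we get $\ell=0$. Thus $\M$ contains a $\cK$-basis $m_1,\dots,m_d$ of $\cK D$.

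The determinant of any $d$ vectors of $\M$ lies in $\gO[1/\lambda]\tau\cap A=\gs\tau$. Writing $\det(m_1,\dots,m_d)=g\tau$, we deduce from Cramer's rule that $\M\subset g^{-1}\bigoplus_j\gs m_j$. So $\M$ is finitely generated of rank $d$. The quotient $\M/\varpi\M$ embeds in $R^d$, and is therefore free over $k[\![u]\!]$. As $\M$ has no $\varpi$-torsion, it is free over $\gs$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1}]
Let $X\in\Mat_d(A)$ be a matrix whose columns form a basis of $\M$, and write $\varphi(X)=X\Phi$ with $\Phi\in\Mat_d(\gs)$. The nonzero elements $\det X$ and $\varphi(\det X)$ have the same $\varpi$-adic valuation, so $\varpi\nmid\det\Phi$.

We first show that $\M$ has $E$-height $r$, that is, that $\Psi:=E^r\Phi^{-1}$ has entries in $\gs$. The matrix $E^rP^{-1}X$ has entries in $\gO[1/\lambda]$ and has $\ord_0\ge0$. Since $\lambda=\varphi(\lambda)E/E(0)$, Lemma \ref{lem-bounded}(1) shows that its entries lie in $B[1/\varphi(\lambda)]$. Hence the columns of $\varphi^{-1}(E^rX)$ lie in $\widetilde\M$. Reducing modulo $\varpi$ shows that $1,u,\dots,u^{p-1}$ is a basis of $\gs$ over $\varphi(\gs)$, so we can write $\Psi=\sum_{j<p}u^j\varphi(\Psi_j)$ with $\Psi_j\in\Mat_d(\Fr\gs)$. From $E^rX=\varphi(X)\Psi$ and \eqref{eq-ej} we obtain
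$$\varphi^{-1}(E^rX)=\sum_{j<p}e_j\,X\Psi_j .$$
Applying $C_j$ to the columns and using Proposition \ref{prop-key}, we find that the columns of $X\Psi_j$ lie in $\M[1/p]$. Thus each $\Psi_j$, and hence $\Psi$, has entries in $\gs[1/p]$. Since $(\det\Phi)\Psi\in\Mat_d(\gs)$ and $\varpi\nmid\det\Phi$, we conclude that $\Psi\in\Mat_d(\gs)$.

It remains to identify $T_\gs(\M)$. By Lemma \ref{lem-solutions}, $X$ has entries in $\gs^\ur$. The elements of $\M$ are $G_\upi$-equivariant maps on $T$, because those of $D$ are and $G_\upi$ fixes $\gO$. Therefore
\begin{equation}\label{eq-MN}
\M\subset\N(T),
\end{equation}
and evaluation defines a $G_\upi$-equivariant map $T\to T_\gs(\M)$. Its target is the module of row vectors $x$ over $\gs^\ur$ with $\varphi(x)=x\Phi$, and it sends the basis of $T$ to the rows of $X$. The columns of $X\bmod\varpi$ form a basis of $\M/\varpi\M\subset R^d$, so they are linearly independent over $\bE$. By Lemma \ref{lem-rank}(1), $\varpi\nmid\det X$, so $X\in\GL_d(\widetilde A)$. For $x$ as above, $xX^{-1}$ then has entries in $\widetilde A^{\varphi=1}=\cO_F$. Hence the rows of $X$ are a basis of $T_\gs(\M)$, and $T\simeq T_\gs(\M)$.
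\end{proof}

\subsection{Full faithfulness}
By \eqref{eq-MN} and Corollary \ref{co-free}, the $\cK$-span of $\N(T)$ contains $\cK D$. By Lemma \ref{lem-rank}(2) it has dimension at most $d$. So
\begin{equation}\label{eq-span}
\cK D=\cK\cdot\N(T)\qquad\text{inside }\Hom_F(V,\Fr B),
\end{equation}
and the right side is defined using only the action of $G_\upi$.

\begin{proof}[Proof of Theorem \ref{thm-2}]
Let $\psi\colon V\to V'$ be $F[G_\upi]$-linear, and let $D'$ be the isocrystal attached to $V'$. Choose $G_\upi$-stable lattices with $\psi(T)\subset T'$. Composition with $\psi$ is a $\cK$-linear map
$$\psi^*\colon\Hom_F(V',\Fr B)\longrightarrow\Hom_F(V,\Fr B)$$
which commutes with $\varphi$ and sends $\N(T')$ into $\N(T)$. By \eqref{eq-span}, it sends $D'$ into $\cK D\subset F_0(\!(u)\!)\otimes_{F_0}D$. Write
$$\psi^*|_{D'}=\sum_{m\gg-\infty}u^mZ_m,\qquad Z_m\in\Hom_{F_0}(D',D).$$
Compatibility with $\varphi$ says that
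\begin{equation}\label{eq-Z}
\sum_mu^m\,Z_m\circ\varphi=\sum_mf(u)^m\,\varphi\circ Z_m .
\end{equation}

Suppose that $Z_m\ne0$ for some $m\ne0$, and take the least such $m$. If $m>0$, then setting $u=0$ shows that the summands of index $0$ in \eqref{eq-Z} agree, and we cancel them. In either case, the lowest-order term on each side now comes from the summand of index $m$. Comparing these terms gives $a_1\ne0$ and
$$Z_m\circ\varphi=a_1^m\,\varphi\circ Z_m .$$
So $Z_m$ is a nonzero morphism of isocrystals $(D',\varphi)\to(D,a_1^m\varphi)$. By (D3), the slopes of the source lie in $[0,r]$ and those of the target lie in $[0,r]+m\,v_F(a_1)$. These intervals are disjoint since $v_F(a_1)>r$, which is a contradiction.

Therefore $\psi^*(D')\subset D$. For $\delta\in D'$, both $\delta$ and $\delta\circ\psi$ are then $G$-equivariant, so
$$\delta(\psi(gv))=g\,\delta(\psi(v))=\delta(g\psi(v))\qquad(g\in G,\ v\in V).$$
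The elements of $D'$ have no common kernel, as the period matrix of $V'$ has nonzero determinant. Hence $\psi$ is $G$-equivariant.
\end{proof}

\begin{remark}
The strict inequality $v_F(a_1)>r$ cannot be weakened in general, as the cyclotomic example of \cite[\S4.5]{CL} shows. On the other hand, take the example $F=\Q_p$, $f=u(u-p)^{p-1}$, $E=f-p$ of \cite[\S3.3]{CL}. There $\varphi(f/u)=E^{p-1}$, so condition (P) fails, while Theorem \ref{thm-2} applies for all $r\le p-2$.
\end{remark}

\end{document}
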